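\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\newcommand{\ve}{\varepsilon}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Time-dependent intermittent symplectic maps]{Loss of memory and limit theorems for time-dependent intermittent symplectic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37D25, 37A25, 37H05}

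\begin{abstract}
In this paper, we prove polynomial loss of memory for time-dependent compositions of the area-preserving intermittent maps $(x,y)\mapsto(x+y+h(x),y+h(x))$ of the torus, where $h$ is monotone. The kick $h$ may change abruptly at every step. Its critical points may move, and their orders may range over any bounded subset of $[3,\infty)$. If a positive proportion of the first $n$ kicks have order at most $\gamma$, then correlations of H\"older observables at time $n$ are $O(n^{-(\gamma+3)/(\gamma-1)})$, and this exponent is optimal. For random compositions the quenched rate is therefore set by the essential infimum of the order. We also obtain the quenched central limit theorem for every ergodic driving system.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}
Chaotic deterministic systems forget their initial distribution, and the speed at which they do so governs much of their statistical behavior. For a single map this speed can be found by means of Markov partitions, towers or the spectrum of a transfer operator. A system that is subject to external forcing is described instead by compositions $T_n\circ\ldots\circ T_1$ of different maps, and then none of these objects is given in advance. The question becomes how fast two initial densities, evolved by the same sequence of maps, approach each other. This is known as loss of memory.

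Random dynamical systems form an important class of examples. Here the maps are read along an orbit of a probability preserving system $(\Omega,\mathcal F,\bP,\sigma)$, and one looks for quenched results, that is, results on
\[
T_\omega^n=T_{\sigma^{n-1}\omega}\circ\ldots\circ T_\omega
\]
that hold for $\bP$-a.e.\ $\omega$.

Exponential loss of memory is known for many expanding and uniformly hyperbolic systems, see \cite{OSY,Ste,SYZ,DL} and the recent work \cite{CL}. Polynomial loss of memory has been studied mainly for the intermittent interval maps of \cite{LSV}. Rates given by the worst map in the sequence were obtained in \cite{AHNTV,KL}. It was shown in \cite{BBR} that for i.i.d.\ compositions it is the best map that matters. This was extended in \cite{KL2} to sequences in which good maps occur with a positive frequency. Dragi\v cevi\'c, Hafouta and Lepp\"anen \cite{DHL} then expressed the random constants through the time after which the number of good maps grows linearly, and derived limit theorems. These works use the fact that all the maps are full branch maps with a common neutral point and a common inducing domain. For invertible nonuniformly hyperbolic random maps, quenched decay is available once a random tower has been constructed \cite{ABRV}.

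In this paper, we study the Hamiltonian counterpart of the intermittent interval maps, namely
\begin{equation}\label{map}
T_h(x,y)=(x+y+h(x),\ y+h(x)),\qquad (x,y)\in\bT^2=\bR^2/\bZ^2,
\end{equation}
where the kick $h$ is the lift of a monotone circle map. These maps preserve the Lebesgue measure $\mu$. Hyperbolicity is lost at the critical points of $h$, and we say that a critical point $x_*$ has order $\gamma$ if $h'(x)\asymp|x-x_*|^{\gamma-1}$. The basic example is $h(x)=x-\frac1{2\pi}\sin2\pi x$, which has order $3$ and was studied numerically in \cite{AP}. For a single map with a neutral fixed point of order $3$, Liverani and Martens \cite{LM} proved the bound $n^{-2}(\log n)^4$, and Eslami and Liverani \cite{EL} showed that the correct exponent is $3$. Other orders were studied by heuristic and numerical methods in \cite{ACC}.

The difficulty compared with the interval case is that different maps \eqref{map} share neither a stable foliation nor a Markov partition. If the critical points move, they do not even share a fixed point. Another difficulty is that, when kicks of different orders alternate, a passage through the neutral region is not approximated by an autonomous flow, and we have no uniform bound on its distortion.

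Nevertheless, we show that counting good maps, as in \cite{KL2,DHL}, still gives the rate. Suppose that $h_1,\ldots,h_n$ have uniformly bounded orders and that at least $bn$ of them have order at most $\gamma$. Then for H\"older $f$ and $g$,
\begin{equation}\label{intro}
\left|\int f\cdot (g\circ T_{h_n}\circ\ldots\circ T_{h_1})\,d\mu-\int f\,d\mu\int g\,d\mu\right|\le C\|f\|_\eta\|g\|_\eta\,n^{-a(\gamma)},\qquad a(\gamma)=\frac{\gamma+3}{\gamma-1},
\end{equation}
where $C$ does not depend on the sequence. Consecutive kicks need not be close, and the good ones may be placed anywhere. The precise statement is Theorem~\ref{main}. It allows observables that depend on many times, in the spirit of the functional correlation bounds of \cite{Lep}, and this yields the central limit theorem (CLT).

As in \cite{DHL}, the frequency of good maps is used only to bound the probability of a long laminar phase, while the remaining maps need only preserve regularity. The renewal decomposition used there has no evident analogue here, and we replace it as follows. We add noise to the kicks, an idea taken from \cite{LSV,LM}. In those papers the size of the noise is balanced against the slowest orbit. Our noise is smaller than any power of $n$, so that removing it by shadowing costs nothing, and we couple the noisy chain only along orbits that are not trapped. A telescoping estimate shows that the nonlinearity created in a laminar phase is at most linear in its length, and this crude bound turns out to suffice. Finally, we avoid logarithmic losses by showing that many long laminar phases are much less likely than one. A related principle was used for billiards in \cite{CZ}.

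To our knowledge, no rate of memory loss and no CLT was known for time-dependent compositions of the maps \eqref{map} with neutral points, even for i.i.d.\ choices between two maps. For $\gamma>3$ we are not aware of a proof of \eqref{intro} even for a single map. We do not treat orders below $3$, which cannot occur for $C^3$ kicks, or unbounded orders. The sense in which the rate is optimal is specified in Section~\ref{opt}.

\section{Quenched limit theorems}\label{sec:clt}
Let $(\Omega,\mathcal F,\bP,\sigma)$ be ergodic. In this section $(X,\mu)$ is a compact metric space with a Borel probability measure, and $T_\omega\colon X\to X$ is a measurable family of $\mu$-preserving maps. Fix $\eta\in(0,1]$. For a function $\Phi$ on $X^k$, let $|\Phi|_\eta$ be its $\eta$-H\"older constant in the maximum metric, and let $\|\Phi\|_\eta=\|\Phi\|_\infty+|\Phi|_\eta$. We write $z_k=T_\omega^k(z_0)$, where $z_0$ has law $\mu$.

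\begin{assumption}\label{ass}
There are $A>1$ and $C,\varsigma>0$ such that for $\bP$-a.e.\ $\omega$, all $0\le i<j\le n$ and all H\"older functions $\Phi,\Psi$ with values in $[-1,1]$,
\[
\bigl|\Cov\bigl(\Phi(z_0,\ldots,z_i),\Psi(z_j,\ldots,z_n)\bigr)\bigr|\le C(j-i)^{-A}+C(1+|\Phi|_\eta+|\Psi|_\eta)\,n^6e^{-\eta(j-i)^\varsigma}.
\]
\end{assumption}

Taking $i=0$ and $j=n$, we get in particular
\begin{equation}\label{two}
|\Cov(f,g\circ T^n_\omega)|\le C'\|f\|_\eta\|g\|_\eta\,n^{-A}.
\end{equation}

\subsection{Central limit theorem}
We write $S_n^\omega\varphi=\sum_{k=0}^{n-1}\varphi_{\sigma^k\omega}\circ T_\omega^k$, where $\varphi_\omega=\varphi(\omega,\cdot)$.

\begin{theorem}\label{clt}
Suppose that Assumption~\ref{ass} holds. Let $\varphi\colon\Omega\times X\to\bR$ be measurable, with $\int\varphi_\omega\,d\mu=0$ and $\sup_\omega\|\varphi_\omega\|_\eta<\infty$. Then there is $\Sigma^2\ge0$ such that for $\bP$-a.e.\ $\omega$,
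\[
\frac1n\Var(S_n^\omega\varphi)\to\Sigma^2\qquad\text{and}\qquad\frac1{\sqrt n}S_n^\omega\varphi\to_d\mathcal N(0,\Sigma^2).
\]
\end{theorem}

\begin{proof}
Let $c_k(\omega)=\int\varphi_\omega\cdot(\varphi_{\sigma^k\omega}\circ T_\omega^k)\,d\mu$. By \eqref{two}, $|c_k|\le C(1+k)^{-A}$ a.e. Since
\[
\Var(S_n^\omega\varphi)=\sum_{i<n}c_0(\sigma^i\omega)+2\sum_{k=1}^{n-1}\sum_{i<n-k}c_k(\sigma^i\omega),
\]
the first claim follows from Birkhoff's theorem and dominated convergence in $k$.

For the second claim we use Bernstein's blocks. Choose $\kappa>0$ with $A(\frac12-2\kappa)>\frac12+\kappa$, and put $p=\lfloor n^{1/2-\kappa}\rfloor$, $q=\lfloor n^{1/2-2\kappa}\rfloor$ and $r=\lfloor n/(p+q)\rfloor$. Let $U_1,\ldots,U_r$ be the parts of $S_n^\omega\varphi$ corresponding to $r$ blocks of length $p$ separated by gaps of length $q$. The remaining part has $o(n)$ terms, so its variance is $o(n)$ by \eqref{two}. The covariances between distinct $U_l$ add up to $O(nq^{1-A})=o(n)$. Hence $n^{-1}\sum_l\Var(U_l)\to\Sigma^2$.

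Fix $t\in\bR$. We apply Assumption~\ref{ass} to the real and imaginary parts of $e^{\mathrm it(U_1+\ldots+U_{l-1})/\sqrt n}$ and $e^{\mathrm itU_l/\sqrt n}$, whose H\"older constants are $O(\sqrt n)$. Summing over $l$ gives
\[
\Bigl|\int e^{\mathrm it\sum_lU_l/\sqrt n}\,d\mu-\prod_l\int e^{\mathrm itU_l/\sqrt n}\,d\mu\Bigr|\le Cr\bigl(q^{-A}+n^7e^{-\eta q^\varsigma}\bigr)\to0.
\]
Since $\max_l\|U_l\|_\infty=o(\sqrt n)$, Lindeberg's theorem applies to independent copies of the $U_l$. Thus the product converges to $e^{-t^2\Sigma^2/2}$.
\end{proof}

\section{Memory loss for intermittent symplectic maps}
From now on $X=\bT^2$ and $\mu$ is the Lebesgue measure.

\begin{definition}\label{class}
For $\gamma\ge3$ and $D\ge2$, let $\cH_\gamma(D)$ be the set of nondecreasing $C^1$ functions $h\colon\bR\to\bR$ with the following properties:
\begin{itemize}
\item $h(x+1)-h(x)\in\bZ$, and $\sqrt{h'}$ is $D$-Lipschitz;
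\item there is a nonempty set $Z=Z+1\subset\bR$, whose distinct points are at least $1/D$ apart, such that
\[
D^{-1}\dist(x,Z)^{\gamma-1}\le h'(x)\le D,\qquad x\in\bR.
\]
\end{itemize}
\end{definition}

\begin{remark}\label{ex}
We have $\cH_\gamma(D)\subset\cH_\Gamma(D)$ for $\gamma\le\Gamma$. Each class is invariant under the translations $h\mapsto h(\cdot-x_*)+y_*$. For a monotone $C^3$ kick, the Lipschitz condition follows from Glaeser's inequality $(h'')^2\le2\|h'''\|_\infty h'$. In particular, every nonconstant nondecreasing real-analytic kick belongs to one of the classes. A model family is
\[
h^{(\gamma)}(x)=\int_0^x|\sin\pi t|^{\gamma-1}dt\Big/\int_0^1|\sin\pi t|^{\gamma-1}dt.
\]
For $3\le\gamma\le\Gamma$ we have $h^{(\gamma)}\in\cH_\gamma(D)$ with $D$ depending only on $\Gamma$, and $h^{(3)}(x)=x-\frac1{2\pi}\sin2\pi x$.
\end{remark}

Given kicks $h_1,h_2,\ldots$, we write $T^k=T_{h_k}\circ\ldots\circ T_{h_1}$ and $z_k=T^k(z_0)$, where $z_0$ has law $\mu$. Recall that $a(\gamma)=\frac{\gamma+3}{\gamma-1}>1$.

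\begin{theorem}\label{main}
Let $3\le\gamma\le\Gamma<\infty$, $D\ge2$ and $b,\eta\in(0,1]$. There are $C,\varsigma>0$, depending only on these parameters, such that the following holds. Let $h_1,\ldots,h_n\in\cH_\Gamma(D)$ and $0\le i<j\le n$, and suppose that
\begin{equation}\label{freq}
\#\{i<k\le j:\ h_k\in\cH_\gamma(D)\}\ge b(j-i).
\end{equation}
Then for all $\eta$-H\"older functions $\Phi,\Psi$ with values in $[-1,1]$,
\begin{equation}\label{fcb}
\bigl|\Cov\bigl(\Phi(z_0,\ldots,z_i),\Psi(z_j,\ldots,z_n)\bigr)\bigr|\le C(j-i)^{-a(\gamma)}+C(1+|\Phi|_\eta+|\Psi|_\eta)\,n^6e^{-\eta(j-i)^\varsigma}.
\end{equation}
\end{theorem}

We prove the theorem in Appendix A. The case $i=0$, $j=n$ gives the following.

\begin{corollary}\label{ml}
If $h_1,\ldots,h_n\in\cH_\Gamma(D)$ and at least $bn$ of them belong to $\cH_\gamma(D)$, then \eqref{intro} holds with $C=C(\gamma,\Gamma,D,b,\eta)$. In particular, for H\"older probability densities $f_1,f_2$,
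\[
\Bigl|\int g\,dT^n_*(f_1\mu)-\int g\,dT^n_*(f_2\mu)\Bigr|\le C\|f_1-f_2\|_\eta\|g\|_\eta\,n^{-a(\gamma)}.
\]
\end{corollary}

\subsection{Ergodic and $\alpha$-mixing driving processes}
Let $(\Omega,\mathcal F,\bP,\sigma)$ be ergodic. Suppose that $\gamma_\omega\in[3,\Gamma]$ and $h_\omega\in\cH_{\gamma_\omega}(D)$ depend measurably on $\omega$, and let $T_\omega=T_{h_\omega}$. Fix $\gamma\le\Gamma$ with $b_0:=\bP(\gamma_\omega\le\gamma)>0$, and set
\[
N(\omega)=\max\Bigl(\bigl\{n\ge1:\ \#\{0\le k<n:\gamma_{\sigma^k\omega}\le\gamma\}<b_0n/2\bigr\}\cup\{0\}\Bigr).
\]
This is a one-sided version of the random time in \cite{DHL}, and it is finite a.e.\ by Birkhoff's theorem. Let $\alpha(n)$ be the strong mixing coefficients of the process $(\gamma_{\sigma^k\omega})_{k\ge0}$.

\begin{corollary}\label{random}
Let $K(\omega)=(1+N(\omega))^{a(\gamma)-a(\Gamma)}$.
\begin{itemize}
\item[(a)] For $\bP$-a.e.\ $\omega$, all $n\ge1$ and all $\eta$-H\"older $f,g$,
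\[
|\Cov(f,g\circ T^n_\omega)|\le CK(\omega)\|f\|_\eta\|g\|_\eta\,n^{-a(\gamma)}.
\]
\item[(b)] If $p\ge1$ and $\alpha(n)=O(n^{-q})$ with $q>1+p(a(\gamma)-a(\Gamma))$, then $K\in L^p(\bP)$.
\item[(c)] The quenched CLT of Theorem~\ref{clt} holds, with no mixing assumption.
\end{itemize}
\end{corollary}

\begin{proof}
(a) For $n>N(\omega)$ apply Corollary~\ref{ml} with $b=b_0/2$. For $n\le N(\omega)$ apply it with $\Gamma$ in place of $\gamma$ and $b=1$, and note that $n^{-a(\Gamma)}\le K(\omega)n^{-a(\gamma)}$.

(b) We use Yokoyama's inequality \cite{Yok}: if a bounded, centered, stationary sequence satisfies $\sum_nn^{s-1}\alpha(n)<\infty$ for some $s>1$, then its $n$-th partial sum has absolute moment of order $2s$ at most $Cn^s$. Choose $s$ with $1+p(a(\gamma)-a(\Gamma))<s<q$. Markov's inequality gives $\bP(N\ge k)\le C\sum_{n\ge k}n^{-s}\le Ck^{1-s}$, and the claim follows.

(c) Theorem~\ref{main} with $\gamma=\Gamma$ and $b=1$ gives Assumption~\ref{ass} with $A=a(\Gamma)$.
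\end{proof}

\subsection{Optimality of the rate}\label{opt}
The next result applies, for example, to every sequence of kicks $h^{(\gamma_k)}$ with $\gamma\le\gamma_k\le\Gamma$.

\begin{proposition}\label{lower}
Let $\gamma\ge3$, and suppose that $|h_k(x)|\le D|x|^\gamma$ for all $k$ and $|x|\le\frac12$. There are $c,C>0$, a smooth function $g$ and Lipschitz functions $f_n$, all bounded by $1$, such that
\[
\|f_n\|_\eta\le Cn^{2\eta}\qquad\text{and}\qquad\Cov(f_n,g\circ T^n)=c\,n^{-a(\gamma)},\qquad n\ge1.
\]
\end{proposition}

\begin{proof}
Let $g$ have mean zero and equal $1$ on $[-\frac18,\frac18]^2$. Put $\ell=\kappa n^{-2/(\gamma-1)}$, where $0<\kappa\le\frac1{24}$ and $3^\gamma D\kappa^{\gamma-1}\le1$. Then $|h_k(x)|\le\ell/n^2$ for $|x|\le3\ell$. By induction, the $k$-th image of the box $\{|x|\le\ell,\ |y|\le\ell/n\}$ lies in
\[
\{|x|\le(1+2k/n)\ell,\ |y|\le(1+k/n)\ell/n\},\qquad k\le n.
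\]
So $g\circ T^n=1$ on the box. Take $f_n=(1-|x|/\ell)_+(1-n|y|/\ell)_+$. Its integral is $\ell^2/n=\kappa^2n^{-a(\gamma)}$, and its Lipschitz constant is $O(n/\ell)=O(n^2)$.
\end{proof}

For these observables the last term in \eqref{fcb} is negligible. Hence the first term cannot be replaced by $o((j-i)^{-a(\gamma)})$. Likewise, $a(\gamma)$ is the largest exponent for which \eqref{intro} holds for all $\eta>0$. We do not claim a lower bound of order $n^{-a(\gamma)}$ for a fixed pair of observables.

\section*{Appendix A: Proof of Theorem \ref{main}}
Unless indicated otherwise, $C$ and $c$ are positive constants that depend only on $\gamma,\Gamma,D,b,\eta$. In the coordinates $(x-y,x)$ we have $z_k=(x_k,x_{k+1})$ mod $\bZ^2$, where
\begin{equation}\label{rec}
x_{k+1}-2x_k+x_{k-1}=h_k(x_k),\qquad1\le k\le n.
\end{equation}
We call a real solution of \eqref{rec} an \emph{orbit}. The equation keeps its form when time is reversed. The degrees $h_k(x+1)-h_k(x)$ are positive integers. Changing $(x_0,x_1)$ by an integer vector changes the orbit by an integer sequence, which depends only on that vector and on the degrees.

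An index $k$ is \emph{good} if $h_k\in\cH_\gamma(D)$. Let $Z_k$ be a set as in Definition~\ref{class}, chosen for the exponent $\gamma$ if $k$ is good and for $\Gamma$ otherwise. Adding constants to the kicks changes neither the good indices nor the sets $Z_k$. Put
\[
d_k=\dist(x_k,Z_k),\qquad\delta=\frac1{100D^2},\qquad\beta=\frac{\Gamma+1}{\Gamma-1}\in(1,a(\Gamma)).
\]
For a given orbit, we call $k$ \emph{laminar} if $d_k<2\delta$ and \emph{active} if $d_k\ge\delta/2$. An index may be both.

Let $w_k=x_k'-x_k$ be the difference of two orbits. We record three elementary facts. Since $h_k$ is monotone,
\begin{equation}\label{convex}
|w_{k+1}|-2|w_k|+|w_{k-1}|\ge|h_k(x'_k)-h_k(x_k)|.
\end{equation}
An interval of length $w\le1/D$ contains an interval of length $w/4$ at distance at least $w/8$ from $Z_k$. Hence
\begin{equation}\label{push}
h_k(x+w)-h_k(x)\ge cw^\Gamma\quad\text{for }0\le w\le1/D,\quad\text{with $\gamma$ in place of $\Gamma$ if $k$ is good.}
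\end{equation}
Finally,
\begin{equation}\label{stay}
\text{if }|w_{k-1}|,|w_k|\le8\delta\text{ and both orbits have }d_{k+1}\le4\delta,\text{ then }|w_{k+1}|\le8\delta.
\end{equation}
Indeed, $|w_{k+1}|\le8(D+3)\delta$. So the points of $Z_{k+1}$ nearest to $x_{k+1}$ and to $x'_{k+1}$ are at most $8(D+4)\delta<1/D$ apart, and therefore coincide.

The proof is carried out in four steps.

\subsection*{Step 1: tail bound for a laminar phase}

\begin{lemma}\label{tail}
Let $I\subset[1,n]$ be an interval of indices that contains $\nu\ge1$ good ones. Then
\[
\mu(\text{all }k\in I\text{ are laminar})\le C\nu^{-a(\gamma)}.
\]
For every nonempty $I$ this measure is also at most $C(\#I)^{-a(\Gamma)}$.
\end{lemma}

\begin{proof}
We may assume that $\nu\ge12$. Let $k_0=\min I$. Split the event into at most $D^2$ parts according to the points of $Z_{k_0}$ and $Z_{k_0+1}$, taken mod $1$, that are nearest to $x_{k_0}$ and $x_{k_0+1}$. Fix one part. Lift its orbits so that $x_{k_0}$ and $x_{k_0+1}$ are within $2\delta$ of fixed lifts of these points. By \eqref{stay}, any two of these orbits satisfy $|w_k|\le8\delta$ on $I$.

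Let $s$ and $t$ be the $\lceil\nu/3\rceil$-th and $\lceil2\nu/3\rceil$-th good indices in $I$. Then $t-s\ge\nu/4$, and both $s$ and $t$ have at least $\nu/4$ good indices of $I$ on each side. By \eqref{convex}, $|w_k|$ is convex, so it is nondecreasing as $k$ moves away from $s$ in at least one direction. Applying Lemma~\ref{ode} in that direction, together with \eqref{convex} and \eqref{push}, gives $|w_s|\le C\nu^{-2/(\gamma-1)}$. The same bound holds for $|w_t|$.

Thus $(x_s,x_t)$ ranges over a set of area at most $C\nu^{-4/(\gamma-1)}$. Since $h'_k\ge0$, the map $(x_s,x_{s+1})\mapsto(x_s,x_t)$ is a diffeomorphism of $\bR^2$ with Jacobian at least $t-s$. The dynamics preserves area, so our part has measure at most $C\nu^{-1-4/(\gamma-1)}=C\nu^{-a(\gamma)}$. For the last assertion, repeat the argument with $\Gamma$ and all indices of $I$.
\end{proof}

\subsection*{Step 2: distortion and the number of long laminar phases}
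A \emph{fan} based at $s$ is a family of orbits $(x_k(\theta))_{k\ge s}$, $\theta\in\bR$, in which $x_s$ is fixed and $x_{s+1}=x_*+\theta$ for some $x_*$. We abbreviate $h_k'=h_k'(x_k)$ and $h''_k=h''_k(x_k)$. The derivatives $\xi_k=\partial_\theta x_k$ satisfy
\begin{equation}\label{jac}
\xi_{k+1}-2\xi_k+\xi_{k-1}=h_k'\xi_k,\qquad\xi_s=0,\quad\xi_{s+1}=1.
\end{equation}
So $(\xi_k)$ is increasing and convex, and the same holds for $x_k(\theta')-x_k(\theta)$ when $\theta'>\theta$. In particular, $\theta\mapsto x_t(\theta)$ is a diffeomorphism of $\bR$ for $t>s$.

At an active index we have $h'_k\ge c_0:=D^{-1}(\delta/2)^{\Gamma-1}$. Let $\lambda=(1+c_0)^{-1}$, let $V(k,t)$ be the number of active indices in $[k,t)$, and set
\[
R_t=\sum_{k=s+1}^t\lambda^{V(k,t)}\ge1.
\]
By \eqref{jac}, $\xi_k/\xi_t\le\lambda^{V(k,t)}$ for $s<k\le t$. Moreover, $R_{t+1}=\lambda R_t+1$ if $t$ is active, and $R_{t+1}=R_t+1$ otherwise. Summing these identities gives
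\begin{equation}\label{sumR}
\sum_{t_1\le t<t_2,\ t\text{ active}}R_t\le\frac{R_{t_1}+t_2-t_1}{1-\lambda}.
\end{equation}

\begin{lemma}\label{dist}
For $t>s$ the function $\xi_t$ is Lipschitz in $\theta$, and $|\partial_\theta\xi_t|\le CR_t\xi_t^2$ a.e.
\end{lemma}

\begin{proof}
Each $h'_k$ is Lipschitz, with $|h''_k|\le2D\sqrt{h'_k}$ a.e. This gives the first claim. Differentiating \eqref{jac}, we find
\[
\partial_\theta\xi_t=\sum_{s<k<t}G(k,t)\,h_k''\,\xi_k^2,
\]
where $G(k,\cdot)$ solves the linear equation in \eqref{jac} with $G(k,k)=0$ and $G(k,k+1)=1$. The solution $\xi-(\xi_{k+1}-\xi_k)G(k,\cdot)$ equals $\xi_k>0$ at both $k$ and $k+1$, so it stays positive afterwards. Hence $0\le G(k,t)\le\xi_t/(\xi_{k+1}-\xi_k)$.

Put $u_k=(\xi_k-\xi_{k-1})/\xi_k$ and $v_k=(\xi_{k+1}-\xi_k)/\xi_k$. We obtain
\[
\frac{|\partial_\theta\xi_t|}{\xi_t^2}\le\sum_{s<k<t}\frac{|h''_k|}{v_k}\,\frac{\xi_k}{\xi_t}\le\sum_{s<k<t}\frac{|h''_k|}{v_k}\,\lambda^{V(k,t)}.
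\]
Since $v_k=u_k+h'_k$ and $1/u_{k+1}=1+1/v_k$,
\[
\frac{|h_k''|}{v_k}\le D\Bigl(1+\frac{h'_k}{v_k^2}\Bigr)\le D\Bigl(1+\frac1{u_k}-\frac1{v_k}\Bigr)=D\Bigl(2+\frac1{u_k}-\frac1{u_{k+1}}\Bigr).
\]
Split $(s,t)$ into maximal intervals on which $V(\cdot,t)$ is constant. The first index $k$ of such an interval is $s+1$ or follows an active index, so $1/u_k\le1+1/c_0$. By telescoping, the sum of $|h''_k|/v_k$ over the interval is at most $C$ times its cardinality. The lemma follows.
\end{proof}

Let $\theta$ have the density $\chi_\ve(\theta)=\ve^{-1}(1-|\theta|/\ve)_+$. The density $\rho_t$ of $x_t$ is then given by $\rho_t(x_t(\theta))=\chi_\ve(\theta)/\xi_t(\theta)$.

\begin{lemma}\label{entry}
Let $s<t<t+m\le n$ and $0<\varrho\le\delta/2$. Let $E$ be a measurable set of parameters for which $d_t\ge\delta$ and $d_k\le4\delta$ for $t<k\le t+m$. Set $E^\varrho=\{\theta:\dist(x_t(\theta),x_t(E))<\varrho\}$. Then
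\[
\int_E\chi_\ve\,d\theta\le C\varrho^{-1}m^{-\beta}\int_{E^\varrho}\bigl(R_t\chi_\ve+|\chi_\ve'|/\xi_t\bigr)\,d\theta.
\]
Moreover, each orbit in $E^\varrho$ stays within $\varrho$ of some orbit in $E$ at all times in $[s,t]$. In particular, $t$ is active on $E^\varrho$.
\end{lemma}

\begin{proof}
The last assertions hold because distances in a fan increase with time.

Take two orbits in $E$ with $0\le w_t\le8\delta$. By \eqref{stay}, $w_k\le8\delta$ up to time $t+m$. Lemma~\ref{ode} with the exponent $\Gamma$ gives $w_{t+\lceil m/2\rceil}\le Cm^{-2/(\Gamma-1)}$, and then convexity gives $w_{t+1}-w_t\le Cm^{-\beta}$. On the other hand, $d_t\ge\delta$ implies that $h_t'\ge c_0$ on $[x_t,x_t+w_t/16]$. Therefore
\[
w_{t+1}-w_t\ge h_t(x_t+w_t)-h_t(x_t)\ge c_0w_t/16,
\]
and so $w_t\le Cm^{-\beta}$.

Partition $\bR$ into half-open intervals $I$ of length $\varrho$. We have shown that $I\cap x_t(E)$ has diameter at most $Cm^{-\beta}$. Hence
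\[
\int_{I\cap x_t(E)}\rho_t\le Cm^{-\beta}\sup_I\rho_t\le Cm^{-\beta}\int_I\bigl(\varrho^{-1}\rho_t+|\rho_t'|\bigr).
\]
The intervals that meet $x_t(E)$ are contained in $x_t(E^\varrho)$. Sum over them and pass to the variable $\theta$. The claim follows since, by Lemma~\ref{dist}, $|\partial_\theta(\chi_\ve/\xi_t)|\le|\chi'_\ve|/\xi_t+CR_t\chi_\ve$.
\end{proof}

Write $N=j-i$. A \emph{laminar phase} is a maximal interval of laminar indices in $(i,j]$.

\begin{lemma}\label{many}
For integers $p,m\ge1$, the set of orbits with more than $p$ laminar phases of length at least $m$ has measure at most $C_p(Nm^{-\beta})^p$.
\end{lemma}

\begin{proof}
Let $\varrho=\delta/(2p)$. For $0\le l\le p$, call $t\in(i,j-m]$ an $l$-entry if
\[
d_t\ge2\delta-(p-l)\varrho\qquad\text{and}\qquad d_k\le2\delta+(p-l)\varrho\quad\text{for }t<k\le t+m.
\]
Let $E_l$ be the event that there are $l$ such entries at mutual distances greater than $m$. Thus $E_0$ is the whole space. Every laminar phase, except possibly the first, is immediately preceded by a nonlaminar index of $(i,j]$. So the set in the lemma is contained in $E_p$.

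Fix $x_i$ and consider the fan based at $i$. For $l\ge1$ write $E_l=\bigcup_tE_{l,t}$, where $E_{l,t}$ is the event that the last of the $l$ entries can be taken to be $t$. The earlier entries involve only indices below $t$. Hence $E_{l,t}^\varrho\subset E_{l-1}\cap\{t\text{ is active}\}$. Lemma~\ref{entry} with $\ve=1$, together with \eqref{sumR} and $R_{i+1}=1$, yields
\[
\int_{E_l}\chi_1\,d\theta\le C_pNm^{-\beta}\int_{E_{l-1}}(\chi_1+|\chi_1'|)\,d\theta.
\]
The sets $E_l$ are $1$-periodic in $\theta$. The integer translates of $\chi_1$ add up to $1$, and those of $|\chi_1'|$ add up to $2$ a.e. Integrating over $x_i\in[0,1]$, we get $\mu(E_l)\le3C_pNm^{-\beta}\mu(E_{l-1})$, and the lemma follows by induction.
\end{proof}

\subsection*{Step 3: minorization for a noisy block}
Fix $\tau\in(1/\beta,1)$. In this step $M$ is a large integer and
\begin{equation}\label{eps}
\exp(-M^{(1-\tau)/2})\le\ve\le1.
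\end{equation}
A \emph{long run} is a set of $\lceil M^\tau\rceil$ consecutive laminar indices.

\begin{lemma}\label{spread}
There are $M_0,c>0$ such that the following holds for $M\ge M_0$. Consider a fan based at $s$, let $r=s+2M\le n$, and let $\theta$ have the density $\chi_\ve$. If $(s,r]$ contains a long run with probability at most $1/2$, then
\[
\sum_{l\in\bZ}\ \min_{|x-l|\le2}\rho_r(x)\ge c.
\]
\end{lemma}

\begin{proof}
Let $L$ be a large integer, to be chosen before $M_0>L$. Put $m(t)=\lceil(r-t)^\tau\rceil$. Call $t\in[s,r-L]$ \emph{exceptional} if all indices in $(t,t+m(t)]$ are laminar. By hypothesis, with probability at least $1/2$ no $t\le s+M$ is exceptional.

For $s+M<t\le r-L$ consider the property
\[
(P_t)\qquad(k,k+m(k)]\text{ contains an active index whenever }s\le k<k+m(k)\le t.
\]
Since $m(\cdot)$ is nonincreasing, $(P_t)$ implies $V(k,t)\ge(t-k)/m(k)-1$ for $s<k\le t$. Now $m(k)\le4(r-t)^\tau$ if $t-k\le r-t$, and $m(k)\le4(t-k)^\tau$ otherwise. Also, $V(s+1,t)\ge M^{1-\tau}/4-1$. Using \eqref{eps} and taking $M_0$ large, we see that $(P_t)$ implies
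\begin{equation}\label{Pt}
R_t\le C(r-t)^\tau\qquad\text{and}\qquad\xi_t\ge100/\ve,
\end{equation}
with $C$ independent of $L$.

For $s+M<t\le r-L$, let $E_t$ be the event that $t$ is the first exceptional index. On $E_t$ the index $t-1$ is not exceptional, and $m(t-1)\le m(t)+1$. So $t$ is not laminar. Thus Lemma~\ref{entry} applies to $E_t$ with $m=m(t)$ and $\varrho=\delta/2$. On $E_t^\varrho$ the index $t$ is active and $(P_t)$ holds.

Let $\ell\ge L$, and restrict $t$ to the range $\ell\le r-t<2\ell$. For a fixed $\theta$, apply \eqref{Pt} at the first such $t$ with $\theta\in E_t^\varrho$, and then use \eqref{sumR}. This gives $\sum_t\mathbf 1_{E^\varrho_t}R_t\le C\ell$. By \eqref{Pt} we also have $\sum_t\mathbf 1_{E_t^\varrho}/\xi_t\le\ell\ve$. Since $\ve\int|\chi'_\ve|=2$, we conclude that
\[
\sum_{\ell\le r-t<2\ell}\int_{E_t}\chi_\ve\,d\theta\le C\ell^{1-\tau\beta}.
\]
Sum this over $\ell=L,2L,4L,\ldots$ As $\tau\beta>1$, the total is at most $1/8$ if $L$ is large. The event $|\theta|>0.9\,\ve$ has probability $0.01$. Hence the set $\mathcal G$ of parameters with $|\theta|\le0.9\,\ve$ and no exceptional index has probability at least $1/4$.

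Let $\theta\in\mathcal G$ and $|x_r(\theta')-x_r(\theta)|\le3$. The two orbits are at most $\delta$ apart at time $r-L$. Otherwise \eqref{push} and convexity would make their distance at time $r$ at least $cL\delta^\Gamma$, which exceeds $3$ if $L$ is large. We now fix $L$.

It follows that $\theta'$ satisfies $(P_{r-L})$. Hence $R_r\le R_{r-L}+L\le C$ and $\xi_r\ge100/\ve$ on the whole interval of such $\theta'$. The second bound gives $|\theta'-\theta|\le0.03\,\ve$, so that $\chi_\ve(\theta')\ge c\chi_\ve(\theta)$. The first bound and Lemma~\ref{dist} show that $\log\xi_r$ is $C$-Lipschitz as a function of $x_r$ on this interval. Therefore
\[
\rho_r(x)\ge c\rho_r(x_r(\theta))\qquad\text{for }\theta\in\mathcal G\text{ and }|x-x_r(\theta)|\le3.
\]
This implies $\min_{|x-l|\le2}\rho_r(x)\ge c\int_{[l,l+1)\cap x_r(\mathcal G)}\rho_r$. It remains to sum over $l$.
\end{proof}

A \emph{block} is an interval $[s,e]\subset[1,n]$ with $e=s+4M-1$. Replace $h_s$ by $h_s+\theta$ and $h_e$ by $h_e+\hat\theta$, where $\theta$ and $\hat\theta$ are independent with density $\chi_\ve$. This defines a Markov kernel on $\bT^2$ from the input $z=z_{s-1}$ to the output $\hat z=z_e$, and the kernel preserves $\mu$. Let $A$ be the set of inputs for which the block contains a long run with probability at most $1/2$.

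\begin{lemma}\label{minor}
There is $c>0$ such that for all large $M$ the following holds. The kernel has a density $P(z,\hat z)$, and there is a set $\hat A$ with $\mu(\hat A)\ge1/2$ such that $P\ge c$ on $A\times\hat A$.
\end{lemma}

\begin{proof}
A lift of $z$ determines a fan $x_k(\theta)$, $s\le k\le e$, based at $s$. In the same way a lift of $\hat z$ determines a time-reversed fan $\hat x_k(\hat\theta)$, $s\le k\le e$, based at $e$. Denote its derivatives by $\hat\xi_k$ and its densities by $\hat\rho_k$. Thus $\hat\xi_e=0$ and $\hat\xi_{e-1}=1$.

Let $\hat A$ be the set of $\hat z$ for which the reversed fan has a long run in the block with probability at most $1/2$. We apply the last assertion of Lemma~\ref{tail} for each fixed $\hat\theta$, followed by Markov's inequality. This gives $\mu(\hat A^c)\le CM^{1-\tau a(\Gamma)}\le1/2$ for large $M$.

The map from $(\theta,\hat\theta)$ to the lifted output is a diffeomorphism of $\bR^2$ with Jacobian $\xi_e(\theta)$. Hence
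\[
P(z,\hat z)=\sum\frac{\chi_\ve(\theta)\chi_\ve(\hat\theta)}{\xi_e(\theta)},
\]
where the sum is over all pairs $(\theta,\hat\theta)$ that lead from $z$ to $\hat z$. Let $r=s+2M$, so that $r-1=e-2M$. The pairs in question are exactly those with
\begin{equation}\label{meet}
(x_{r-1}(\theta),x_r(\theta))\equiv(\hat x_{r-1}(\hat\theta),\hat x_r(\hat\theta))\pmod{\bZ^2}.
\end{equation}
For such a pair, $\xi$ and $\hat\xi$ solve the same linear equation. So the Wronskian $\xi_{k+1}\hat\xi_k-\xi_k\hat\xi_{k+1}$ does not depend on $k$. Comparing $k=e-1$ with $k=r-1$ gives $\xi_e\le\xi_r\hat\xi_{r-1}$. Therefore
\begin{equation}\label{dens}
P(z,\hat z)\ge\sum\rho_r(x_r(\theta))\,\hat\rho_{r-1}(\hat x_{r-1}(\hat\theta)).
\end{equation}

We now find solutions of \eqref{meet}. Write $x_{r-1}=\phi(x_r)$ along the first fan and $\hat x_r=\hat\phi(\hat x_{r-1})$ along the second. Since $h_{r-1}$ has positive degree, positive differences in the first fan satisfy $w_r\ge w_{r-1}+\lfloor w_{r-1}\rfloor$. Hence $|\phi(v)-\phi(v')|\le(|v-v'|+1)/2$, and the same holds for $\hat\phi$.

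Given $l,\hat l\in\bZ$, choose integers $q,\hat q$ with $|\hat\phi(\hat l)-q-l|\le\frac12$ and $|\phi(l)-\hat q-\hat l|\le\frac12$. The continuous map
\[
(v,\hat v)\mapsto(\hat\phi(\hat v)-q,\ \phi(v)-\hat q)
\]
sends the square $\{|v-l|\le2,\ |\hat v-\hat l|\le2\}$ into itself, so it has a fixed point there. This is a solution of \eqref{meet} with $x_r=v$ and $\hat x_{r-1}=\hat v$. Each solution lies in at most $25$ of these squares. By \eqref{dens},
\[
P(z,\hat z)\ge\frac1{25}\Bigl(\sum_l\min_{|x-l|\le2}\rho_r(x)\Bigr)\Bigl(\sum_{\hat l}\min_{|x-\hat l|\le2}\hat\rho_{r-1}(x)\Bigr).
\]
For $(z,\hat z)\in A\times\hat A$, Lemma~\ref{spread} and its time reversal bound both factors from below.
\end{proof}

\subsection*{Step 4: coupling and conclusion}
We may assume that $N=j-i$ is larger than any given constant. Choose $\kappa<1$ with $\kappa\tau\beta>1$, and then $0<\varsigma<\kappa(1-\tau)/2$. Set
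\[
M=\lfloor N^\kappa\rfloor,\qquad\ve=\exp(-N^\varsigma).
\]
Then \eqref{eps} holds. Starting at $i+1$, place $J=\lfloor N/(4M)\rfloor$ consecutive blocks in $(i,j]$, and perturb them independently as in Step 3. Let $Y_l$ be the input of the $l$-th block, and let $Y_{J+1}$ be the last output. This is a Markov chain with $Y_1=z_i$. We write $\mathbf P$ for the joint law of the noise and an independent $z_0$ with law $\mu$. Let $A_l$ and $\hat A_l$ be the sets of Step 3 for the $l$-th block.

Call a block \emph{rich} if it contains at least $2bM$ good indices, and let $J'$ be the number of rich blocks. By \eqref{freq}, $bN\le4MJ'+2bMJ+4M$. Thus $J'\ge bN/(10M)$.

\begin{lemma}\label{visits}
We have $\mathbf P\bigl(Y_l\notin A_l\text{ for at least }J'/3\text{ rich blocks }l\bigr)\le CN^{-a(\gamma)}$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the event that at least $J'/12$ rich blocks contain a long run. To estimate its probability we condition on the noise. The perturbed kicks satisfy the same hypotheses as the original ones, so Steps 1 and 2 apply to them.

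Fix an integer $p$ with $p(\kappa\tau\beta-1)\ge a(\gamma)$. By Lemma~\ref{many}, outside a set of measure $CN^{-a(\gamma)}$ there are at most $p$ laminar phases of length at least $M^\tau$. If $\mathcal B$ occurs as well, then one of these phases meets at least $J'/(12p)$ rich blocks, and it contains all but at most two of them. It therefore contains at least $2\nu$ good indices, where $\nu=\lfloor b^2N/(200p)\rfloor$.

Divide the good indices in $(i,j]$ into consecutive groups of size $\nu$, ignoring the remainder. There are at most $C$ groups, and our phase contains one of them entirely. Applying Lemma~\ref{tail} to the interval spanned by each group, we get $\mathbf P(\mathcal B)\le CN^{-a(\gamma)}$.

Let $I_l$ be the indicator that the $l$-th block contains a long run. Let $\bar I_l$ be its conditional expectation given $z_0$ and the noise in the earlier blocks. If $Y_l\notin A_l$, then $\bar I_l>1/2$. So if the event in the lemma occurs and $\mathcal B$ does not, then $\sum_{l\text{ rich}}(\bar I_l-I_l)\ge J'/12$. By Azuma's inequality this has probability at most $e^{-J'/288}\le CN^{-a(\gamma)}$.
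\end{proof}

Let $f\le3$ be a probability density. Run two copies of the chain, with initial laws $f\mu$ and $\mu$. By Lemma~\ref{minor}, the transition probabilities from all points of $A_l$ have a common component of mass $c_1>0$, where $c_1$ is a constant. Whenever the copies are distinct and both lie in $A_l$, we use this component to make them meet at the next step with probability $c_1$. Otherwise they move independently, and once they have met they stay together.

The law of the first copy is at most $3$ times that of the second. By Lemma~\ref{visits}, outside an event of probability $CN^{-a(\gamma)}$ there are at least $J'/3$ blocks $l$ for which both copies lie in $A_l$. Hence the copies differ at time $J+1$ with probability at most
\[
CN^{-a(\gamma)}+(1-c_1)^{J'/3}\le CN^{-a(\gamma)}.
\]

The maps are invertible and there is no noise outside the blocks. So $\Phi(z_0,\ldots,z_i)$ is a function of $Y_1$, and $\Psi(z_j,\ldots,z_n)$ is a function of $Y_{J+1}$. Taking $f=(\Phi+2)/\int(\Phi+2)\,d\mu$, we obtain
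\[
|\Cov_{\mathbf P}(\Phi,\Psi)|\le CN^{-a(\gamma)}.
\]
Finally, apply Lemma~\ref{shadow} to $\Phi\Psi$, $\Phi$ and $\Psi$, and average over the noise. This shows that the noisy and the unperturbed covariances differ by at most $C(1+|\Phi|_\eta+|\Psi|_\eta)n^6\ve^\eta$. This proves \eqref{fcb}.\qed

\section*{Appendix B: Two auxiliary lemmas}
The first lemma is a discrete form of the blow-up estimate for $w''\ge cw^\gamma$.

\begin{lemma}\label{ode}
Let $\gamma>1$ and $c>0$. Let $0\le w_0\le w_1\le\ldots\le w_{m+1}$ be a convex sequence with $w_m\le1$. Suppose that $w_{k+1}-2w_k+w_{k-1}\ge cw_k^\gamma$ for at least $\nu\ge1$ indices $k\in[1,m]$. Then $w_1\le C\nu^{-2/(\gamma-1)}$, where $C$ depends only on $c$ and $\gamma$.
\end{lemma}

\begin{proof}
Assume that $w_1>0$, and put $W_l=2^lw_1$ for $l\ge0$. Let $\nu_l$ be the number of the given indices with $W_l\le w_k<2W_l$. At the $q$-th of these we have $w_{k+1}-w_k\ge qcW_l^\gamma$. Summing over $q<\nu_l$ gives $cW_l^\gamma\nu_l(\nu_l-1)/2\le W_l$. Since $\nu_l=0$ when $W_l>1$, it follows that $\nu_l\le CW_l^{-(\gamma-1)/2}$ for all $l$. Summing over $l$ yields $\nu\le Cw_1^{-(\gamma-1)/2}$.
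\end{proof}

The second lemma is a shadowing statement with control of the Jacobian.

\begin{lemma}\label{shadow}
Let $h_1,\ldots,h_n\in\cH_\Gamma(D)$ and $|\theta_1|,\ldots,|\theta_n|\le\ve\le1$. Let $(\tilde z_k)$ be the trajectory for the kicks $h_k+\theta_k$, where $\tilde z_0$ has law $\mu$. Then for every $\eta$-H\"older function $H$ with $|H|\le1$,
\[
\Bigl|\int H(\tilde z_0,\ldots,\tilde z_n)\,d\mu-\int H(z_0,\ldots,z_n)\,d\mu\Bigr|\le C(1+|H|_\eta)\,n^6\ve^\eta.
\]
\end{lemma}

\begin{proof}
We may assume that $n^6\ve\le1$. For both systems, $(x_0,x_1)\mapsto(x_0,x_{n+1})$ is a diffeomorphism of $\bR^2$. So each orbit $x$ determines a unique perturbed orbit $\tilde x$ with $\tilde x_0=x_0$ and $\tilde x_{n+1}=x_{n+1}$. The two systems have the same degrees, and hence the diffeomorphism $\Theta(x_0,x_1)=(\tilde x_0,\tilde x_1)$ commutes with integer translations. It therefore descends to a diffeomorphism of $\bT^2$.

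For $q\in[0,\infty)^n$, let $B(q)$ be the tridiagonal matrix with diagonal entries $2+q_k$ and off-diagonal entries $-1$. As quadratic forms,
\[
B(q)\ge B(0)\ge4\sin^2\frac\pi{2(n+1)}\ge n^{-2}.
\]
By the mean value theorem, $w=(\tilde x_k-x_k)_{k=1}^n$ solves $B(q)w=-(\theta_k)_{k=1}^n$ for some $q\ge0$. Thus $\max_k|w_k|\le n^3\ve$.

Next, $\partial x_{n+1}/\partial x_1=\det B$ with $B=B((h'_k(x_k))_k)$, because both sides satisfy the recursion \eqref{jac}. Define $\tilde B$ in the same way using $\tilde x$. Then $\|\tilde B-B\|\le Cn^3\ve$, so $\tilde B\le(1+Cn^5\ve)B$ and $B\le(1+Cn^5\ve)\tilde B$. Hence the Jacobian of $\Theta$ is $\det B/\det\tilde B=1+O(n^6\ve)$. The claim follows by substituting $\tilde z_0=\Theta(z_0)$ in the first integral.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHNTV} R. Aimino, H. Hu, M. Nicol, A. T\"or\"ok and S. Vaienti, \emph{Polynomial loss of memory for maps of the interval with a neutral fixed point}, Discrete Contin. Dyn. Syst. 35 (2015).
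\bibitem{ABRV} J. F. Alves, W. Bahsoun, M. Ruziboev and P. Varandas, \emph{Quenched decay of correlations for nonuniformly hyperbolic random maps with an ergodic driving system}, Nonlinearity 36 (2023).
\bibitem{ACC} R. Artuso, L. Cavallasca and G. Cristadoro, \emph{Dynamical and transport properties in a family of intermittent area-preserving maps}, Phys. Rev. E 77 (2008).
\bibitem{AP} R. Artuso and A. Prampolini, \emph{Correlation decay for an intermittent area-preserving map}, Phys. Lett. A 246 (1998).
\bibitem{BBR} W. Bahsoun, C. Bose and M. Ruziboev, \emph{Quenched decay of correlations for slowly mixing systems}, Trans. Amer. Math. Soc. 372 (2019).
\bibitem{CZ} N. Chernov and H.-K. Zhang, \emph{Improved estimates for correlations in billiards}, Comm. Math. Phys. 277 (2008).
\bibitem{CL} H. Cui and J. Lepp\"anen, \emph{Exponential loss of memory for random Lasota--Yorke convex maps with local average expansion}, arXiv:2610.25037.
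\bibitem{DL} M. F. Demers and C. Liverani, \emph{Projective cones for sequential dispersing billiards}, Comm. Math. Phys. 401 (2023).
\bibitem{DHL} D. Dragi\v cevi\'c, Y. Hafouta and J. Lepp\"anen, \emph{Decay of correlations and limit theorems for random intermittent maps}, arXiv preprint, November 2025.
\bibitem{EL} P. Eslami and C. Liverani, \emph{Mixing rates for symplectic almost Anosov maps}, Nonlinearity 34 (2021).
\bibitem{KL} A. Korepanov and J. Lepp\"anen, \emph{Loss of memory and moment bounds for nonstationary intermittent dynamical systems}, Comm. Math. Phys. 385 (2021).
\bibitem{KL2} A. Korepanov and J. Lepp\"anen, \emph{Improved polynomial rates of memory loss for nonstationary intermittent dynamical systems}, Phys. D (2025).
\bibitem{Lep} J. Lepp\"anen, \emph{Functional correlation decay and multivariate normal approximation for non-uniformly expanding maps}, Nonlinearity 30 (2017).
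\bibitem{LM} C. Liverani and M. Martens, \emph{Convergence to equilibrium for intermittent symplectic maps}, Comm. Math. Phys. 260 (2005).
\bibitem{LSV} C. Liverani, B. Saussol and S. Vaienti, \emph{A probabilistic approach to intermittency}, Ergodic Theory Dynam. Systems 19 (1999).
\bibitem{OSY} W. Ott, M. Stenlund and L.-S. Young, \emph{Memory loss for time-dependent dynamical systems}, Math. Res. Lett. 16 (2009).
\bibitem{Ste} M. Stenlund, \emph{Non-stationary compositions of Anosov diffeomorphisms}, Nonlinearity 24 (2011).
\bibitem{SYZ} M. Stenlund, L.-S. Young and H. Zhang, \emph{Dispersing billiards with moving scatterers}, Comm. Math. Phys. 322 (2013).
\bibitem{Yok} R. Yokoyama, \emph{Moment bounds for stationary mixing sequences}, Z. Wahrsch. Verw. Gebiete 52 (1980).
\end{thebibliography}

\end{document}
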